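# A short proof of the classification of shock perestroikas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogaevsky classified the generic perestroikas of shocks of the inviscid Burgers equation, and of convex Hamilton–Jacobi equations, in dimensions $d\le3$. We give a short self-contained proof that treats all cases at once and works for $d\le5$. A Tschirnhaus transformation normalizes the time function. The convexity inequality excludes the forbidden perestroikas, and one explicit retraction computes the topology of every normal form. Genericity follows from Sard's theorem.

## 1. Introduction

### Setting

Smooth means $C^\infty$. Let $H(p,x,t)$ be smooth on $\mathbb R^d\times\mathbb R^d\times\mathbb R$, with $H_{pp}>0$ and with finite Legendre transform $L$. For a smooth initial condition $f$, put
$$\varphi(x,t)=\min_{\gamma(t)=x}\Big\{f(\gamma(0))+\int_0^tL(\dot\gamma,\gamma,t')\,dt'\Big\},\tag{1}$$
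where the paths $\gamma$ are piecewise $C^1$. For $H=|p|^2/2+U(x,t)$, this is the classical formula for the inviscid limit of the potential of the forced Burgers equation [CEL, ES]. As in [B02], it is our starting point.

We assume only what is presupposed in [B02]. The Hamiltonian flow is defined for all times in $[0,T]$. The function $f$ ranges over a Whitney-open set $\mathcal A\subset C^\infty(\mathbb R^d)$ on which the minimum (1) is attained and $\varphi$ is locally bounded on $\mathbb R^d\times[0,T]$.

The *world shock* is the closed set of points near which $\varphi$ is not smooth. Its sections $t=\mathrm{const}$ are the *instant shocks*. A point of the world shock is a *perestroika* unless, near that point, some smooth flow with $\dot t=1$ preserves the world shock.

The pairs of normal forms in [B02, Table 1] are
$$\begin{aligned}N(\lambda)&=\min\Big\{\lambda_1,\dots,\lambda_{m-1},\ \min_u\,(u^n+\lambda_mu^{n-2}+\dots+\lambda_{\mu-1}u)\Big\},\\ t-t_*&=\epsilon_1\lambda_1+\dots+\epsilon_m\lambda_m\pm\lambda_\mu^2\pm\dots\pm\lambda_{d+1}^2 .\end{aligned}\tag{2}$$
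Here $n\in\{2,4,6\}$, $2\le\mu=m+n-2\le d+2$, and $\epsilon_i=\pm1$. If $n=2$, the inner minimum is $0$, the term $\epsilon_m\lambda_m$ is omitted, and $\sum_{i<m}\epsilon_i\neq0$.

**Theorem A** ([B02, Theorem 1]). *Let $d\le3$. For $f$ in an open dense subset of $\mathcal A$, every perestroika $(x_*,t_*)$ with $t_*<T$ is described by a pair (2), in coordinates $\lambda$ that are piecewise $C^1$ and smooth off the world shock. The local instant shock after the perestroika is contractible. For $d=1,2,3$, this condition selects $2,9,26$ of the $6,18,42$ normal forms.*

"Described" has the meaning given in [B02, §5.3]. A smooth local diffeomorphism $(y,x,t)\mapsto(Y,\lambda)$ takes the graph $y=\varphi(x,t)$ to the graph $Y=N(\lambda)$, and takes $t$ to the stated function. Substituting $y=\varphi(x,t)$ gives the coordinates on space-time.

### A uniform version

A *symbol* consists of:

- odd positive integers $\mu_1,\dots,\mu_m$ whose sum $\mu$ satisfies $2\le\mu\le d+2$;
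- signs $\epsilon_1,\dots,\epsilon_m$, which must not all be equal if all $\mu_i=1$;
- a quadratic form $q(\eta)=\sum\pm\eta_j^2$ on $\mathbb R^{d+2-\mu}$.

Its *index* is
$$\iota=\sum_i\frac{\mu_i-\epsilon_i}{2}\ \ge 1 .$$

Let $\mathcal P_n\cong\mathbb R^{n-1}$ be the space of real polynomials $P=u^n+s(P)u^{n-2}+\cdots$ with no term $u^{n-1}$. On $\prod_i\mathcal P_{\mu_i+1}\times\mathbb R^{d+2-\mu}\cong\mathbb R^{d+2}$, define
$$\Omega=\{(P,\eta):\text{ every }P_i\ge0\text{ on }\mathbb R\},\qquad \tau=\sum_i\epsilon_i\,s(P_i)+q(\eta).$$
Let $\Sigma\subset\partial\Omega$ be the set where the $P_i$ together have at least four real roots, counted with multiplicity. The *local instant shock after the perestroika* is the section
$$\Sigma^+=\Sigma\cap\{\tau=c\}\cap\Big\{\tfrac12\sum|\text{roots}|^2+|\eta|^2<\delta\Big\},\qquad0<c<\delta ,$$
where the sum runs over all complex roots of all the $P_i$.

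**Theorem B.** *Let $d\le5$.*

1. *For $f$ in an open dense subset of $\mathcal A$, every perestroika with $t_*<T$ has a symbol. That is, in suitable smooth local coordinates on $(y,x,t)$-space, the set $\{y\le\varphi\}$ is $\Omega$, the part of the graph over the world shock is $\Sigma$, and $t-t_*=\tau$.*
2. *This symbol has $\iota\ge2$.*
3. *For any symbol, $\Sigma^+$ is contractible if $\iota\ge2$. If $\iota=1$, it is empty or homotopy equivalent to a sphere.*

### Previous work and what is new

The proof in [B02] rests on four earlier results:

- Bryzgalova's classification of generic minimum functions [Br];
- Arnold's normal forms of functions on fronts [A], applied to shocks in [B89];
- the genericity theorem of [B95], needed because only $f$ may be perturbed;
- Baryshnikov's theorem on complements of shocks [Ba] combined with duality, or else the case-by-case check in [B89].

I know of no other proof of Theorem A. Among later work, [GKP] treats the analogous transitions of medial axes case by case, and [F] normalizes functions on the swallowtail by finite determinacy. The paper [CCF] proves local contractibility of the singular set in space-time, which is a different statement.

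The contribution here is the proof, which uses none of these results. Lemma 2 replaces Arnold's theorem by the implicit function theorem. Section 4 replaces the topological input and the case check. Section 5 replaces [B95] by Sard's theorem. The criterion $\iota\ge2$ and the cases $d=4,5$, which are not in [B02], come at no extra cost.

Two ideas are borrowed. Working with the roots of the polynomials goes back to [A]. The functional $\ell$ below, with the identities (6), appears for the unforced equation in [B02, §7].

Besides calculus, including the lemmas of Hadamard and Morse, we use three textbook facts [GG, Chapters II and IV].

- **Sard.** If a smooth map $\Psi(w,\theta)$ is a submersion at its zeros, then so is $\Psi(\cdot,\theta)$ for almost every $\theta$. Such a map has no zeros if there are more equations than unknowns.
- **Baire.** The Whitney topology has the Baire property.
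- **Malgrange–Mather.** Suppose the smooth germ $F(u,z)$ has a zero of exact order $n$ in $u\in\mathbb R$ at the base point. Then $F$ is a nonvanishing function times a monic polynomial of degree $n$ in $u$. Moreover, every smooth germ is a multiple of $F$ plus a polynomial of degree $<n$ in $u$. All factors and coefficients are smooth.

## 2. Good points

A minimizer in (1) starting at $a$ is the projection of the Hamiltonian trajectory with initial momentum $\nabla f(a)$. So distinct minimizers with the same endpoint have distinct starting points and distinct final momenta. The next lemma is standard.

**Lemma 1.** *(a) Minimizers that end in a bounded set start in a bounded set, uniformly for initial conditions within uniform distance $1$ of $f$. (b) The endpoints of a minimizer are not conjugate.*

*Proof.* (a) Let a closed ball $B$ contain the $1$-neighbourhood of the given set, and suppose the starting points tend to infinity. Since the flow is defined on all of $[0,T]$, the trajectories eventually avoid any compact subset of phase space. So their speeds inside $B$ tend uniformly to infinity. Their final arcs in $B$ have length at least $1$ and $L$ is superlinear, so the actions of these arcs tend to infinity. But each such action is a difference of two values of the solution on $B\times[0,T]$, and these values are uniformly bounded.

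(b) The second variation $I$ of the functional in (1) is positive semidefinite on fields $\zeta$ with $\zeta(t)=0$. Let $(\delta\gamma,\delta p)$ solve the linearized Hamilton equations with $\delta\gamma(0)=\delta\gamma(t)=0$. Integration by parts gives $I(\delta\gamma,\zeta)=-\delta p(0)\cdot\zeta(0)$. Thus $I(\delta\gamma,\delta\gamma)=0$, so $\delta\gamma\in\ker I$, and so $\delta p(0)=0$. ∎

A limit of minimizers is a minimizer, since a cheaper path could be adjusted to nearby endpoints. By (a), after a small change of $(x,t)$ and $f$, every new minimizer is therefore close to an old one.

Write $z=(y,x,t)$. Fix a point $z_*$ of the graph of $\varphi$ with $0<t_*\le T$, and one of its minimizers, starting at $a_*$. By (b), nearby extremals are parametrized by their starting point $a$ and their endpoint $(x,t)$. Let $S(a,x,t)$ be their action, and put
$$W(a,z)=f(a)+S(a,x,t)-y .$$
The initial and final momenta are $-S_a$ and $S_x$, and
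$$W_y=-1,\qquad W_t=-H(W_x,x,t),\qquad\det W_{ax}\ne0 .\tag{3}$$

The function $W(\cdot,z_*)$ has the local minimum $0$ at $a_*$. Let $k$ be the corank of its Hessian there, or let $k=1$ if the corank is $0$. Choose a linear splitting $a-a_*=(u,b)$ with $u\in\mathbb R^k$ and $W_{bb}>0$. The minimum over $b$ is attained at a smoothly varying point $\hat a(u,z)$. Put
$$F(u,z)=W(\hat a(u,z),z).$$
The first derivatives of $F$ with respect to $u$, $z$ or any further parameter equal those of $W$ at $\hat a$. If $k=1$, the *multiplicity* of the minimizer is the order of the zero of $F(\cdot,z_*)$ minus one. It is odd or infinite.

Suppose that $z_*$ has exactly $m$ minimizers, all of corank at most $1$, with finite multiplicities $\mu_i$ and families $F_i$. Put $\mu=\sum\mu_i$. Near $z_*$,
$$y\le\varphi(x,t)\iff F_i(u,z)\ge0\ \text{ for all $i$ and all small }u .\tag{4}$$
At a point of the graph, the minimizers correspond to the zeros of the functions $F_i(\cdot,z)$. Let $u_i(z)$ be the solution of $\partial_u^{\mu_i}F_i=0$, and define
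$$\xi_{ik}(z)=\tfrac1{k!}\,\partial_u^kF_i(u_i(z),z)\quad(0\le k<\mu_i),\qquad X=\{\xi=0\}.$$
Thus $X$ is the set where all the minimizers persist with the same multiplicities.

**Definition.** Such a point $z_*$ is *good* if the following hold at $z_*$.

- **(G1)** The $\mu$ covectors $d\xi_{ik}$ are linearly independent.
- **(G2)** If $t|_X$ is critical, that is, if $dt=\sum\ell_{ik}\,d\xi_{ik}$, then the critical point is nondegenerate and $\ell_{i,\mu_i-1}\neq0$ for every $i$.

All other points of the graph with $0<t\le T$ are *bad*. In the critical case, which includes the case $\dim X=0$, put $\epsilon_i=\operatorname{sign}\ell_{i,\mu_i-1}$.

**Invariance.** For a tangent vector $\zeta$ at $z_*$, the numbers $d\xi_{ik}(\zeta)$ are the coefficients of
$$D\zeta=\big(\partial_\zeta F_i(\cdot,z_*)\big)_i\in\mathcal O=\bigoplus_i\mathbb R[u]/(u^{\mu_i}).\tag{5}$$
So $\ell$ is a linear functional on $\mathcal O$ with $\ell\circ D=dt$. Intrinsically, the $i$-th summand is the algebra of germs of functions of $a$ modulo $\partial_aW_i$, and $D\zeta$ is the class of $\partial_\zeta W_i$. A different splitting therefore changes (5) only by automorphisms of the summands.

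We may also replace $F_i$ by $Q(u,z)\,F_i(\tilde u(u,z),z)$, where $Q>0$ and $\partial_u\tilde u\ne0$. This keeps $X$. Since $F_i$ and $\partial_uF_i$ vanish in $\mathcal O$, it changes (5) by an automorphism followed by multiplication by $Q$.

All these operations multiply the even power $u^{\mu_i-1}$ by a positive number. So they affect neither goodness nor the signs $\epsilon_i$.

Sections 3 and 4 treat good points. Section 5 shows that, for an open dense set of $f$, there are no bad points.

## 3. The normal form

Let $z_*$ be good.

### If $t|_X$ is not critical, there is no perestroika

In this case $D\partial_y$ and the $D\partial_{x_j}$ span $\mathcal O$. Divide $\partial_yF_i$, $\partial_{x_j}F_i$ and $\partial_tF_i$ by $\partial_uF_i$. None of these functions depends on $y$. The remainders are smooth $\mathbb R^\mu$-valued functions of $(x,t)$, and those for $\partial_y$ and the $\partial_{x_j}$ span $\mathbb R^\mu$. Hence there is a smooth field
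$$\zeta=\partial_t+c_0(x,t)\,\partial_y+\sum_jc_j(x,t)\,\partial_{x_j}\qquad\text{with}\qquad\partial_\zeta F_i=v_i\,\partial_uF_i\ \text{ for all }i .$$
Each $F_i$ is constant along $\zeta-v_i\partial_u$, so by (4) the flow of $\zeta$ preserves the graph. Its projection to space-time preserves $\varphi$ up to adding a smooth function, and hence preserves the world shock.

From here to the end of Section 4, assume that $t|_X$ is critical at $z_*$.

### Normalizing the solution

Write $F_i$ as a positive function times a monic polynomial. After shifting $u$ by a function of $z$, this polynomial is some $P_i\in\mathcal P_{\mu_i+1}$. By invariance, we may replace $F_i$ by $P_i$. The $\xi_{ik}$ are then the coefficients of the $P_i$. By (G1), they extend to local coordinates $(P,\eta)$ centred at $z_*$. All roots of the $P_i$ are small, so (4) says that $\{y\le\varphi\}=\Omega$.

The part of the graph over the world shock is $\Sigma$. Indeed, off $\Sigma$ there is a single nondegenerate minimizer, so $\varphi$ is smooth. Where there are two minimizers, $\varphi$ is touched from above by two smooth functions with different gradients, so it is not differentiable. Such points are dense in $\Sigma$, since a factor $(u-\rho)^4$ can be perturbed to $((u-\rho)^2-\delta^2)^2$.

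### Normalizing the time

Condition (G2) is now exactly the hypothesis of the following lemma.

**Lemma 2.** *Let $t(P,\eta)$ be a smooth germ at the origin. Suppose that $t(0,\eta)$ has a nondegenerate critical point at $0$, and that $\partial t/\partial s(P_i)$ is nonzero at the origin, with sign $\epsilon_i$. Then a local diffeomorphism preserving $\Omega$ and $\Sigma$ reduces $t$ to $t(0)+\sum\epsilon_is(P_i)+q(\eta)$, where $q$ has the signature of that critical point.*

*Proof.* Let $P\in\mathcal P_n$ have complex roots $\rho_j$, and put $\sigma_k=\sum_j\rho_j^k$. Then $\sigma_1=0$ and $\sigma_2=-2s(P)$. By Newton's identities, $\sigma=(\sigma_2,\dots,\sigma_n)$ is a polynomial coordinate system on $\mathcal P_n$. To first order, each of these $\sigma_k$ is $-k$ times the coefficient of $u^{n-k}$. For $k>n$, homogeneity gives $\sigma_k=O(|\sigma|^2)$.

For a real polynomial $h(u)=h_1u+\dots+h_{n-1}u^{n-1}$, define the Tschirnhaus transform
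$$P^h=\prod_j\big(u-h(\rho_j)+\bar h\big)\in\mathcal P_n,\qquad\bar h=\frac1n\sum_jh(\rho_j)=O(|\sigma|).$$
Its power sums are real polynomials in $(h,\sigma)$. Write $[u^l]$ for the coefficient of $u^l$. Expanding $\sum_j(h(\rho_j)-\bar h)^k$ gives
$$\sigma_k(P^h)=\sum_{l=k}^n\big([u^l]h^k\big)\,\sigma_l+O(|\sigma|^2),\qquad2\le k\le n.\tag{$*$}$$
In particular,
$$\sigma_2(P^h)=\sum_{l=2}^nB_l(h,\sigma)\,\sigma_l$$
for some polynomials $B_l$ with $B_l(h,0)=[u^l]h^2$.

By the lemmas of Morse and Hadamard, after a change of $\eta$ we have
$$t=t(0)+q(\eta)-\frac12\sum_i\epsilon_i\sum_{l=2}^{\mu_i+1}g_{il}(P,\eta)\,\sigma_l(P_i),\qquad g_{i2}(0)>0 .$$
For each $i$, consider the following equations for $h$:
$$B_l\big(h,\sigma(P_i)\big)=g_{il}(P,\eta),\qquad l=2,\dots,\mu_i+1 .$$
At the origin they read
$$h_1^2=g_{i2},\qquad2h_1h_2=g_{i3},\qquad2h_1h_3+h_2^2=g_{i4},\qquad\dots$$
This triangular system has a solution with $h_1>0$, and its Jacobian is invertible there. The implicit function theorem gives a smooth solution $h^{(i)}(P,\eta)$.

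Put $\tilde P_i=P_i^{h^{(i)}}$. By construction,
$$t=t(0)+q(\eta)+\sum_i\epsilon_i\,s(\tilde P_i).$$
By $(*)$, the differential of $(P,\eta)\mapsto(\tilde P,\eta)$ at the origin is triangular with nonzero diagonal, so this map is a local diffeomorphism. Finally, $h^{(i)}$ has real coefficients and is injective on a fixed small complex disc about $0$. It therefore sends distinct roots to distinct roots, real roots to real roots, and nonreal roots to nonreal roots. Hence $\Omega$ and $\Sigma$ are preserved. ∎

## 4. Which normal forms occur

### Convexity forces $\iota\ge2$

Put $p_i(u)=\partial_xF_i(u,z_*)$ and $p=(p_i)_i$, and abbreviate $H(\cdot,x_*,t_*)$ to $H$. Evaluate $\ell\circ D=dt$ on $\partial_y$, $\partial_x$ and $\partial_t$. By (3),
$$\ell(1)=0,\qquad\ell(p)=0,\qquad\ell(H(p))=-1 .\tag{6}$$
If all $\mu_i=1$, the first equation shows that both signs occur among the $\epsilon_i$. So the data $(\mu_i,\epsilon_i,q)$ form a symbol.

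Suppose $\iota=1$. After renumbering, $(\mu_1,\epsilon_1)$ is $(1,-)$ or $(3,+)$, and all the other pairs are $(1,+)$. Subtract from $H$ its tangent affine function at $p_1(0)$. The result $\tilde H$ is nonnegative by convexity, and $\ell(\tilde H(p))=-1$ by (6).

Now compute $\ell(\tilde H(p))$ summand by summand. Each $i>1$ contributes $\ell_{i0}\tilde H(p_i(0))\ge0$. For $i=1$ we have $\tilde H(p_1(u))=Cu^2+O(u^3)$ with $C\ge0$. This contributes $0$ if $\mu_1=1$, and $C\ell_{12}\ge0$ if $\mu_1=3$. The total is nonnegative, a contradiction.

### Proof of Theorem B(3)

A nonnegative $P_i$ factors, uniquely up to order, as
$$P_i=\prod_{j=1}^{(\mu_i+1)/2}\big((u-\alpha_{ij})^2+\beta_{ij}^2\big),\qquad\beta_{ij}\ge0,\quad\sum_j\alpha_{ij}=0 .$$
The unordered factors depend continuously on $P_i$. The set $\Sigma$ is where at least two of the $\beta_{ij}$ vanish. Since $s(P_i)=\sum_j(\beta_{ij}^2-\alpha_{ij}^2)$, we can write
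$$\tau=|\mathbf v_+|^2-|\mathbf v_-|^2,\qquad\tfrac12\sum|\text{roots}|^2+|\eta|^2=|\mathbf v_+|^2+|\mathbf v_-|^2 .$$
Here $\mathbf v_+$ consists of the $\beta_{ij}$ with $\epsilon_i=+$, the $\alpha_{ij}$ with $\epsilon_i=-$, and the variables $\eta_j$ that enter $q$ positively. Let $q_+$ be the number of these $\eta_j$. The vector $\mathbf v_-$ consists of the remaining variables.

Shrink $\mathbf v_-$ to $0$, rescaling $\mathbf v_+$ so as to keep $\tau=c$. This deformation stays in $\Sigma^+$. It follows that
$$\Sigma^+\simeq\Sigma\cap\{\mathbf v_-=0,\ \mathbf v_+\neq0\}.$$
Next, for each $i$ with $\epsilon_i=+$, sort the $\beta_{ij}$ and shrink all but the largest to $0$. This also stays in $\Sigma$, and it keeps $\mathbf v_+\ne0$.

Exactly $\iota$ of the $\beta_{ij}$ have now been set to zero. Besides $\mathbb R^{q_+}$, the following coordinates remain, each ranging over $[0,\infty)$:

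- the largest $\beta_{ij}$, for each of the $m_+$ indices $i$ with $\epsilon_i=+$;
- the gaps between consecutive $\alpha_{ij}$, for each $i$ with $\epsilon_i=-$.

By the definition of a symbol, there is at least one such coordinate. Let $C$ be the orthant that they span.

If $\iota\ge2$, membership in $\Sigma$ is automatic, so $\Sigma^+\simeq(C\times\mathbb R^{q_+})\setminus\{0\}$. This set is star-shaped about $(1,\dots,1;0)$, and hence contractible.

If $\iota=1$, there are no gaps, and one more $\beta_{ij}$ must vanish. Therefore
$$\Sigma^+\simeq(\partial C\times\mathbb R^{q_+})\setminus\{0\}\simeq S^{m_++q_+-2},$$
where $S^{-1}=\varnothing$. ∎

### Theorem B implies Theorem A

If $d\le3$, at most one $\mu_i$ exceeds $1$, and we number it last. If all $\mu_i=1$, we number the minimizers so that $\epsilon_m$ occurs no more often than the opposite sign.

Consider the pair (2) with $n=\mu_m+1$, with these signs, and with the signature of $q$. The set $\{Y\le N(\lambda)\}$ equals $\Omega$ in the linear coordinates $\eta=(\lambda_\mu,\dots,\lambda_{d+1})$ and
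$$P_i=u^2+\lambda_i-Y\quad(i<m),\qquad P_m=u^n+\lambda_mu^{n-2}+\dots+\lambda_{\mu-1}u-Y .$$
In these coordinates $\partial t/\partial s(P_i)=\epsilon_i$, with one exception. If $n=2$, then $\partial t/\partial s(P_m)=-\sum_{i<m}\epsilon_i$, which has the sign $\epsilon_m$ by our numbering. So Lemma 2 reduces the pair (2) to the same model $(\Omega,\Sigma,\tau)$ as the perestroika. Composing the two reductions gives the required diffeomorphism $(y,x,t)\mapsto(Y,\lambda)$.

On the graph, $\lambda$ is a smooth function of $(\varphi(x,t),x,t)$, and $(x,t)$ is a smooth function of $(N(\lambda),\lambda)$. So $(x,t)\mapsto\lambda$ is a homeomorphism, and it is a smooth diffeomorphism off the world shock. Off the shock, $d\varphi$ equals $d_{x,t}F_i$ at the minimizer. Hence the first derivatives merely jump on the shock, with at most one limiting value for each minimizer.

It remains to count. In the notation of [B02], the multiplicities and signs are as follows.

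| $\mu$ | $\iota=1$ (forbidden) | $\iota\ge2$ |
|---|---|---|
| 2 | $A_1^{+-}$ | none |
| 3 | $A_1^{++-},\ A_3^+$ | $A_1^{+--},\ A_3^-$ |
| 4 | $A_1^{+++-},\ A_1^+A_3^+$ | $A_1^{++--},\ A_1^{+---},\ A_1^-A_3^+,\ A_1^\pm A_3^-$ |
| 5 | $A_1^{++++-},\ A_1^{++}A_3^+$ | $A_1^{+++--},\ A_1^{++---},\ A_1^{+----},\ A_1^{++}A_3^-,\ A_1^{+-}A_3^\pm,\ A_1^{--}A_3^\pm,\ A_5^\pm$ |

Each entry with $\mu\le d+2$ comes with $d+3-\mu$ signatures of $q$. For $d=1,2,3$ this gives $6,18,42$ symbols, of which $2,9,26$ have $\iota\ge2$. ∎

## 5. Generic initial conditions have no bad points

For a closed unit lattice cube $K\subset\mathbb R^d$, let $\mathcal G_K$ be the set of $f\in\mathcal A$ with no bad points over $K\times(0,T]$. By the next two lemmas and the Baire property, $\bigcap_K\mathcal G_K$ is open and dense. This will complete the proof of Theorem B.

**Lemma 3.** *If $d\le5$, then $\mathcal G_K$ is dense in $\mathcal A$.*

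*Proof.* Fix $f$, and take a ball containing the starting points given by Lemma 1(a) for $K$. Let $E$ be a finite-dimensional space of compactly supported smooth functions that realizes arbitrary $(d+3)$-jets at any $d+3$ distinct points of the ball. Polynomials of high degree times a cutoff will do. We show that $f+e\in\mathcal G_K$ for almost every small $e\in E$.

The families $F_i$ depend smoothly on $e$, and their derivative in a direction $e'$ is $e'(\hat a_i)$. A bad point gives a configuration $(e,z,a_1,\dots,a_m)$ of one of the three kinds below, where the $a_i$ are starting points of distinct minimizers. We fix the integers that appear in each kind. Every open cover of a subset of Euclidean space has a countable subcover, so it suffices to work near one configuration.

*(i) One minimizer of corank $k\ge2$.* At a minimum with zero Hessian, the third derivatives vanish too. So the $3$-jet of $F$ in $u\in\mathbb R^k$ vanishes. These $\binom{k+3}3$ equations are submersive in $e$, and there are $k+d+2$ unknowns $(u,z)$. Since $\binom{k+3}3-k\ge8>d+2$, there are no solutions for almost every $e$.

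*(ii) Minimizers of corank at most $1$ and multiplicities at least $\kappa_i\ge1$, where $\sum\kappa_i=d+3$.* The $m+d+3$ equations $\partial_u^kF_i(u_i,z)=0$, $0\le k\le\kappa_i$, are submersive in $e$. There are $m+d+2$ unknowns, so again there are no solutions for almost every $e$. This case includes infinite multiplicities and infinitely many minimizers.

*(iii) All the minimizers of $z$, with multiplicities $\mu_i$ of sum at most $d+2$, where (G1) or (G2) fails.* We first enlarge the space of perturbations.

On a slice $t=\mathrm{const}$, the functions
$$(\hat a_i,\ \partial_uF_i,\ F_i)$$
are local coordinates on $(u,y,x)$-space. Indeed, a tangent vector annihilating them has $\delta a=0$, and so $\delta u=0$. Since $W_a=(\partial_uF_i,0)$ at $\hat a_i$, it also has $W_{ax}\,\delta x=0$. By (3), $\delta x=0$, and then $\delta y=0$.

By Hadamard's lemma, every germ of a function of $(u,y,x)$ therefore has the form
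$$e'(\hat a_i)+v\,\partial_uF_i+w\,F_i\tag{7}$$
for some smooth germs $e'$, $v$, $w$. Now replace $F_i$ by
$$(1+w_i)\,F_i(u+v_i,z),$$
where $v_i$ and $w_i$ are small polynomials in $(u,y,x)$ of degree at most $d+3$. Put $\theta=(e,v,w)$. By invariance, goodness does not depend on $(v,w)$. By Fubini's theorem, it therefore suffices to prove (G1) and (G2) for almost every $\theta$.

By (7), at the chosen configuration the $\theta$-derivatives of the new families realize arbitrary $(d+3)$-jets in $(u,y,x)$, independently for each $i$. In particular, they realize the jets of the variations
$$\sum_{k<\mu_i}c_{ik}(y,x)\,(u-u_i(z))^k$$
with arbitrary $c_{ik}$. On the slice, such a variation leaves $u_i(z)$ unchanged and adds $c_{ik}$ to $\xi_{ik}$. Hence, near the chosen configuration,
$$\theta\mapsto(\xi,\ \partial_y\xi,\ \partial_x\xi)\quad\text{is a submersion.}\tag{8}$$
Sard's theorem applied to $\xi$ gives (G1).

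For (G2), consider the Lagrange system
$$\Psi(z,\ell;\theta)=\Big(\xi,\ \sum\ell_{ik}\,d_z\xi_{ik}-dt\Big)=0 .$$
It has as many equations as unknowns $(z,\ell)$. At a solution we have $\ell\ne0$. So by (8), varying $\theta$ moves arbitrarily all the components of $\Psi$ other than the coefficient of $dt$. Rescaling $\ell$ moves exactly that coefficient. Thus $\Psi$ is a submersion at its zeros. Rescaling preserves each hyperplane $\ell_{i,\mu_i-1}=0$, so the same holds for the restrictions of $\Psi$ to these hyperplanes.

By Sard's theorem, for almost every $\theta$ these restrictions have no zeros, and the Jacobian of $\Psi$ in $(z,\ell)$ is invertible at every zero. This Jacobian is the bordered Hessian, so its invertibility means that the critical point of $t|_X$ is nondegenerate. This gives (G2). ∎

**Lemma 4.** *Each $\mathcal G_K$ is open, and so is $\bigcap_K\mathcal G_K$.*

*Proof.* Fix $f\in\mathcal G_K$, and consider only $g\in\mathcal A$ with $|g-f|+|\nabla g-\nabla f|<1$. Take the starting points of all their minimizers that end in $K$, and let $A_K$ be the closed $1$-neighbourhood of this set. It is compact by Lemma 1(a). The family $(A_K)_K$ is locally finite, because trajectories with bounded initial position and momentum stay bounded. So both assertions follow if $g\in\mathcal G_K$ whenever $g$ is close enough to $f$ in $C^{10}(A_K)$.

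Suppose not. Then there are $g_\nu\to f$ in $C^{10}(A_K)$ with bad points $z_\nu$ over $K$, and we may assume $(x_\nu,t_\nu)\to(x_*,t_*)$.

If $t_*=0$, the starting points tend to $x_*$. Near $x_*$, the endpoint map $a\mapsto x(a)$ of the trajectories is $C^1$-close to the identity, so the minimizer is unique. Differentiating $W_a(a,x(a),t_\nu)=0$ and using (3) shows that it is nondegenerate. So $z_\nu$ is good, a contradiction.

If $t_*>0$, then $z_\nu$ tends to a good point $z_*$ for $f$, with multiplicities $\mu_i\le7$. The minimizers of $z_\nu$ are the zeros of the perturbed functions $F_i^\nu(\cdot,z_\nu)$, and these zeros tend to $0$. Let $\kappa_i$ be the sum of the multiplicities of the minimizers belonging to $F_i^\nu$. Passing to a subsequence, we may assume that $\kappa_i$ does not depend on $\nu$. By Rolle's theorem, the orders of the zeros of $F_i^\nu$ sum to at most $\mu_i+1$. So $\kappa_i\le\mu_i$, with equality only if there is a single zero.

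If $\kappa_i=\mu_i$ for all $i$, the maps $\xi$ for $g_\nu$ converge in $C^2$ to the map $\xi$ for $f$. Conditions (G1) and (G2) persist, so $z_\nu$ is good for large $\nu$.

Otherwise, consider the covectors $d\xi$ attached to $z_\nu$. By (5), they are the Hermite interpolation data of $u\mapsto d_zF_i^\nu$ at the zeros. By Newton's interpolation formula, an invertible linear change turns them into divided differences of orders $0,\dots,\kappa_i-1$. These converge to the covectors $d\xi_{ik}(z_*)$ with $k<\kappa_i$. Some $d\xi_{i,\mu_i-1}$ is missing from this list. So by (G1) and (G2), the limits together with $dt$ are linearly independent. For large $\nu$, it follows that (G1) holds at $z_\nu$ and (G2) is vacuous. Again $z_\nu$ is good, a contradiction. ∎

Theorems A and B are proved.

## 6. Two complements

Neither complement is used above. They recover two further statements of [B02] about generic perestroikas.

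### Every symbol with $\iota\ge2$ occurs

Take $H=|p|^2/2$, so that $W=f(a)+|x-a|^2/2t-y$. We realize the symbol at $z_*=(0,0,1)$ with a compactly supported $f$. Multiplying $f$ by a positive constant then moves the perestroika to any desired time.

First let $d=\mu-2$. Choose a functional $\ell$ on $\mathcal O$ with $\ell(1)=0$ and with the prescribed signs $\epsilon_i$. Consider the Eisenbud–Levine form $\ell(gh)$ [EL]. It is anti-triangular on each summand, with $\ell_{i,\mu_i-1}$ on the anti-diagonal, so its negative index is $\iota$. Since $\iota\ge2$, the hyperplane $\ker\ell$ contains an element $a^1$ with $\ell(a^1a^1)<0$. Complete $1,a^1$ to a basis $1,a^1,\dots,a^d$ of $\ker\ell$, and rescale the $a^j$ so that $\ell(|a|^2)=-2$. Then $1,a^1,\dots,a^d,|a|^2$ is a basis of $\mathcal O$. Consequently, $a$ is represented by $m$ regular arcs in $\mathbb R^d$ with distinct base points.

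Put $f=w-|a|^2/2$, where $w\ge0$ vanishes only at these base points and equals $|a|^2/2$ far away. Near the $i$-th base point, take $w=u^{\mu_i+1}+|b|^2$, in coordinates in which the arc is the $u$-axis. Then $D$ sends $\partial_y,\partial_x,\partial_t$ to $-1,-a,-|a|^2/2$. So $D$ is invertible and $\ell\circ D=dt$, as required.

For $d>\mu-2$, introduce further variables $a'_j,x'_j$. Near the minima, add $\frac12\sum c_j(a)\,a_j'^{\,2}$ to $f$, where $c_j/(1+c_j)=\pm\kappa|a|^2$ and $\kappa>0$ is small, and extend as before. Minimizing over $a'$ adds $\sum x_j'^{\,2}c_j/\big(2(1+tc_j)\big)$ to $W$. Applying $\ell$ to the equations of $X$ gives $t-1=\kappa\sum\pm x_j'^{\,2}+\cdots$ on $X$. So every signature of $q$ occurs.

These points are nondegenerate zeros of $\Psi$, so they persist under perturbation of $f$.

### Round balls

We defined the local instant shock using a neighbourhood adapted to the normal form. Standard stratification theory [GM, Part I] gives contractibility also in a small Euclidean ball $B_R$ about $x_*$. Write $\mathcal S_t$ for the instant shock.

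Stratify $\Sigma$ by the multiplicities of the minimizers. By Section 3, $\Sigma$ is locally the product of each stratum with a semialgebraic set in which that stratum is a point. So this is a Whitney stratification. By (G2) and the proof of Lemma 4 with $g_\nu=f$, the only critical point of $t$ on the strata near $z_*$ is $z_*$ itself.

The strata of $\Sigma\cap\{\tau=0\}$ are semialgebraic, so chords from $z_*$ are asymptotically tangent to them. Since $\varphi$ is locally Lipschitz, they are transverse to $\{|x-x_*|=R\}$ for all small $R$. Apply Thom's first isotopy lemma (a proper stratified submersion is locally trivial) to $(t,|x-x_*|)$. For $0<R'<R$ and $t$ close to $t_*$, it shows that the inclusion $\mathcal S_t\cap B_{R'}\subset\mathcal S_t\cap B_R$ is a homotopy equivalence. If $R'$ is small and $t>t_*$, this inclusion factors through a contractible set $\Sigma^+$. Hence $\mathcal S_t\cap B_R$ is contractible.

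## References

[A] V. I. Arnold, Wave front evolution and equivariant Morse lemma, *Comm. Pure Appl. Math.* 29 (1976), 557–582.

[Ba] Yu. M. Baryshnikov, Topology of surgeries of nonsmoothness sets of minimum functions of variational problems, *Funct. Anal. Appl.* 24 (1990), 220–221.

[B89] I. A. Bogaevsky, Reconstructions of singularities of minimum functions, and bifurcations of shock waves of the Burgers equation with vanishing viscosity, *Algebra i Analiz* 1:4 (1989), 1–16; *Leningrad Math. J.* 1 (1990), 807–823.

[B95] I. A. Bogaevsky, Perestroikas of fronts in evolutionary families, *Proc. Steklov Inst. Math.* 209 (1995), 57–72.

[B02] I. A. Bogaevsky, Perestroikas of shocks and singularities of minimum functions, arXiv:math/0204237.

[Br] L. N. Bryzgalova, Singularities of the maximum of a function that depends on the parameters, *Funktsional. Anal. i Prilozhen.* 11:1 (1977), 59–60.

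[CCF] P. Cannarsa, W. Cheng, A. Fathi, Singularities of solutions of time dependent Hamilton–Jacobi equations. Applications to Riemannian geometry, arXiv:1912.04863.

[CEL] M. G. Crandall, L. C. Evans, P.-L. Lions, Some properties of viscosity solutions of Hamilton–Jacobi equations, *Trans. Amer. Math. Soc.* 282 (1984), 487–502.

[EL] D. Eisenbud, H. I. Levine, An algebraic formula for the degree of a $C^\infty$ map germ, *Ann. of Math.* 106 (1977), 19–44.

[ES] L. C. Evans, P. E. Souganidis, Differential games and representation formulas for solutions of Hamilton–Jacobi–Isaacs equations, *Indiana Univ. Math. J.* 33 (1984), 773–797.

[F] A. P. Francisco, Functions on a swallowtail, arXiv:1804.09664.

[GG] M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

[GKP] P. J. Giblin, B. B. Kimia, A. J. Pollitt, Transitions of the 3D medial axis under a one-parameter family of deformations, *IEEE Trans. Pattern Anal. Mach. Intell.* 31 (2009), 900–918.

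[GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
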